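\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{firstresult}{Theorem \ref{thm:paren}}
\newtheorem*{secondresult}{Theorem \ref{thm:random}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs for ordered Ramsey numbers\\ of matchings versus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an ordered matching $M$ on $n$ vertices, let $r_<(M,K_3)$ be the least $N$ for which every red/blue coloring of the pairs in $\{1,\dots,N\}$ has an order-preserving red copy of $M$ or a blue triangle. Rohatgi proved that $r_<(M,K_3)\le n^{1+o(1)}$ when no two edges of $M$ cross, and that $r_<(M,K_3)=O(n^{24/13})$ for almost every $M$ with interval chromatic number $2$. Balko and Poljak later lowered the second exponent to $7/4$. We give short, self-contained proofs of both of Rohatgi's theorems, with the stronger bounds $O(n\log^2 n)$ and $O(n^{3/2}\log n)$. The first proof injects intervals into blue edges. The second cuts the matching into short intervals and translates each one separately. It extends to every fixed interval chromatic number, confirming a conjecture of Rohatgi.
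\end{abstract}

\section{Introduction}

Ramsey theory, which goes back to Ramsey \cite{Ramsey} and to Erd\H{o}s and Szekeres \cite{ES}, asks how large an edge-colored complete graph must be before a given monochromatic subgraph appears. In the ordered version of this question, every graph comes with a linear order on its vertices, and copies must respect that order. For ordered graphs $G$ and $H$, the \emph{ordered Ramsey number} $r_<(G,H)$ is the least $N$ such that each red/blue coloring of the edges of the complete graph on $[N]=\{1,\dots,N\}$ has a red copy of $G$ or a blue copy of $H$. The general theory was developed by Conlon, Fox, Lee, and Sudakov \cite{CFLS} and by Balko, Cibulka, Kr\'al, and Kyn\v{c}l \cite{BCKK}. A recent account is \cite{Survey}.

We are concerned with $r_<(M,K_3)$, where $M$ is an ordered \emph{matching}, meaning that all its degrees equal $1$. If $M$ has $n$ vertices, then the bound of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} for cliques gives $r_<(M,K_3)=O(n^2/\log n)$. Conlon, Fox, Lee, and Sudakov \cite{CFLS} asked whether some fixed $\epsilon>0$ satisfies $r_<(M,K_3)=O(n^{2-\epsilon})$ for all $M$.

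Rohatgi answered this question for two families. A \emph{parenthesis matching} is one with no two edges $\{i,j\}$ and $\{k,l\}$ such that $i<k<j<l$. The \emph{interval chromatic number} $\chi_<(G)$ is the least number of parts in a partition of the vertices of $G$ into independent intervals.

\begin{theorem}[Rohatgi \cite{Rohatgi}]\label{thm:rohatgi}
Let $M$ be an ordered matching on $n$ vertices.
\begin{enumerate}
\item[(a)] If $M$ is a parenthesis matching, then $r_<(M,K_3)\le c_\epsilon n^{1+\epsilon}$ for every $\epsilon>0$, where $c_\epsilon$ depends only on $\epsilon$.
\item[(b)] If $M$ is uniformly random subject to $\chi_<(M)=2$, then with high probability $r_<(M,K_3)\le cn^{24/13}$, where $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

We reprove both parts. The original proof of (a), which is the only one we know of, follows a heavy path in the tree associated with $M$. It needs several embedding lemmas, two convexity inequalities, and a case analysis governed by a threshold depending on $\epsilon$. We keep the idea of following the heavier part of $M$, and replace the rest by one injection. The resulting bound is stronger.

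\begin{firstresult}
Every parenthesis matching $M$ on $n\ge2$ vertices satisfies
$$r_<(M,K_3)\le n(1+\log n)^2.$$
\end{firstresult}

The original proof of (b) scans the coloring greedily for $M$ many times, shifting one whole side of $M$ between scans. To control the overlap of these scans, it estimates the longest pattern that a random permutation shares with a shift of itself. Balko and Poljak \cite{BP} sharpened the scanning method to obtain $O(n^{7/4})$, the best previous bound. We instead let short intervals of $M$ shift independently of one another. No scans or patterns are then needed, and the only use of randomness is a union bound showing that few edges join any two of these intervals.

\begin{secondresult}
Let $M$ be uniformly random among the ordered matchings on $n$ vertices with $\chi_<(M)=2$. Then with high probability
$$r_<(M,K_3)\le cn^{3/2}\log n,$$
where $c$ is an absolute constant.
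\end{secondresult}

For comparison, Chen, Lin, and You \cite{CLY} showed that such a matching has $r_<(M,K_3)=\Omega(n^{4/3}/(\log n)^{1/3})$ with high probability.

\subsection{Roadmap}

Section~\ref{sec:paren} treats parenthesis matchings, and Section~\ref{sec:random} treats random matchings. The two can be read independently. The latter ends with an extension to larger interval chromatic numbers, which was conjectured in \cite{Rohatgi}. Section~\ref{sec:future} lists some remaining questions.

Logarithms are to base $2$, and ``with high probability'' means with probability tending to $1$ as the even integer $n$ grows. Both proofs use the following standard fact, as does \cite{Rohatgi}.

\begin{observation}\label{obs:degree}
Let $G$ be an ordered graph on $n$ vertices. In a coloring with no blue triangle and no red copy of $G$, every vertex has fewer than $n$ blue neighbors.
\end{observation}

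Indeed, the blue neighbors of a vertex form a red clique, and a red clique on $n$ vertices contains $G$.

\section{Parenthesis Matchings}\label{sec:paren}

Write an opening parenthesis at the left end of each edge and a closing one at the right end. This identifies parenthesis matchings with balanced sequences of parentheses. Thus $AB$ denotes $A$ followed by $B$, and $(A)$ denotes $A$ enclosed by one new edge. We will build a matching from the inside out, recording how much room each step needs on the left and on the right.

\begin{definition}
A \emph{construction} of a parenthesis matching $M$ is a sequence $M_0,M_1,\dots,M_k$ in which $M_0$ is empty, $M_k=M$, and each step has one of the three forms below. Here $B$ is a nonempty parenthesis matching, which may vary from step to step. The \emph{margins} $a_j,b_j$ of step $j$ are as shown:
$$
\begin{array}{lll}
M_j=(M_{j-1}), & a_j=1, & b_j=1;\\[2pt]
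M_j=B\,M_{j-1}, & a_j=r_<(B,K_3), & b_j=0;\\[2pt]
M_j=M_{j-1}\,B, & a_j=0, & b_j=r_<(B,K_3).
\end{array}
$$
The \emph{cost} of step $j$ is $a_j+b_j$, and the cost of the construction is the total cost of its steps.
\end{definition}

The next lemma says that the Ramsey number cannot be much larger than the cost. The idea is to run the construction outward from every possible starting interval. Each attempt that fails is stopped by a blue edge, and no blue edge stops two attempts.

\begin{lemma}\label{lem:inject}
Let $M$ be a parenthesis matching on $n\ge2$ vertices with a construction of cost $\ell$. If $N$ is a positive integer with $N-\ell\ge\sqrt{Nn}$, then $r_<(M,K_3)\le N$.
\end{lemma}

\begin{proof}
Suppose that some coloring on $[N]$ has no blue triangle and no red $M$. Delete the first $\sum_j a_j$ and the last $\sum_j b_j$ vertices of $[N]$, leaving an interval $W$ of $N-\ell$ vertices. We will inject the nonempty intervals of $W$ into the blue edges.

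Let $I_0\subseteq W$ be a nonempty interval. For $j=1,\dots,k$, form $I_j$ by extending $I_{j-1}$ by $a_j$ vertices to the left and $b_j$ vertices to the right. All these intervals lie in $[N]$. Since $I_k$ contains no red $M_k$, there is a least $j$ such that $I_j$ contains no red $M_j$. As $M_0$ is empty, we have $j\ge1$, and $I_{j-1}$ contains a red $M_{j-1}$.

Step $j$ cannot attach a matching $B$, because the $r_<(B,K_3)$ new vertices would contain a red $B$ on the required side of $I_{j-1}$. Hence $M_j=(M_{j-1})$. The edge joining the two ends of $I_j$ must then be blue, since otherwise it would complete a red $M_j$. Assign this edge to $I_0$.

We can recover $I_0$ from its edge. First, the edge determines the interval $J=I_j$. This interval contains a red $M_{j-1}$, and so contains red copies of all of $M_0,\dots,M_{j-1}$, but it contains no red $M_j$. Therefore $J$ determines $j$. Finally, $I_0$ is obtained from $J$ by removing the margins of steps $1,\dots,j$.

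The number of blue edges is thus at least
$$\binom{N-\ell+1}{2}\ge\frac{(N-\ell)^2}{2}\ge\frac{Nn}{2},$$
contrary to Observation~\ref{obs:degree}.
\end{proof}

When all steps have the first form, $M$ consists of $k$ nested edges, and the lemma gives $r_<(M,K_3)\le\lceil(3+\sqrt5)k\rceil$. This case is due to Balko and Poljak \cite{BPnested}, who used a count along anti-diagonals due to Dujmovi\'c and Wood \cite{DW}. Lemma~\ref{lem:inject} can be seen as a version of that count which allows unequal margins.

It remains to choose a construction that attaches only small matchings.

\begin{theorem}\label{thm:paren}
Every parenthesis matching $M$ on $n\ge2$ vertices satisfies
$$r_<(M,K_3)\le n(1+\log n)^2.$$
\end{theorem}

\begin{proof}
We show by induction on $t$ that $r_<(M,K_3)\le t^2n$ whenever $2\le n<2^t$. Taking $t=1+\lfloor\log n\rfloor$ then gives the theorem. The case $t=1$ is vacuous, so let $t\ge2$.

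A nonempty balanced sequence either has the form $(A)$ or is a concatenation of two nonempty balanced sequences. In the first case delete the outer pair, and in the second delete the shorter factor, breaking ties arbitrarily. Start from $M$ and repeat until nothing is left. Read backward, this is a construction of $M$ in which every attached matching has at most $n/2<2^{t-1}$ vertices.

By induction, an attaching step costs at most $(t-1)^2$ for each vertex it adds. The same holds for an enclosing step, which costs $1$ per vertex. So the total cost is $\ell\le(t-1)^2n$. For $N=t^2n$ we get
$$N-\ell\ge(2t-1)n\ge tn=\sqrt{Nn},$$
and Lemma~\ref{lem:inject} applies.
\end{proof}

Since $(1+\log n)^2=O(n^\epsilon)$ for each $\epsilon>0$, this proves Theorem~\ref{thm:rohatgi}(a).

\section{Random Matchings with $\chi_<(M)=2$}\label{sec:random}

The plan is to cut $M$ into about $\sqrt n$ intervals and to slide each one rigidly within its own part of the coloring. We must then pick one position for each interval so that no two positions clash.

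The following known lemma makes this choice. It was noted by Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DEKO}. For completeness we include the counting proof of Wanless and Wood \cite{WW}, which follows a method of Rosenfeld \cite{Rosenfeld}.

\begin{lemma}[\cite{DEKO,WW}]\label{lem:transversal}
Suppose that the vertices of a graph are partitioned into sets $V_1,\dots,V_m$ of size $K\ge1$, and that each $V_a$ meets at most $K^2/4$ edges. Then some independent set has one vertex in each $V_a$.
\end{lemma}

\begin{proof}
For $S\subseteq[m]$, let $g(S)$ count the independent sets consisting of one vertex from each $V_b$ with $b\in S$. Since $g(\emptyset)=1$, it suffices to show that $g(S\cup\{a\})\ge\frac K2g(S)$ for all $a\notin S$. We use induction on $|S|$.

There are $Kg(S)$ ways to add a vertex of $V_a$ to a set counted by $g(S)$. A resulting set that is not independent contains an edge between $V_a$ and some $V_b$ with $b\in S$. Each such edge lies in at most $g(S\setminus\{b\})$ of the resulting sets, and $g(S\setminus\{b\})\le\frac2Kg(S)$ by induction. Hence
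\[
g(S\cup\{a\})\ge Kg(S)-\frac{K^2}{4}\cdot\frac2K\,g(S)=\frac K2\,g(S).\qedhere
\]
\end{proof}

From this we obtain a deterministic bound, valid for all ordered graphs.

\begin{lemma}\label{lem:slide}
Let $G$ be an ordered graph on $[n]$, and let $L$ be a positive integer. Suppose that $[n]$ is partitioned into $m$ independent intervals, any two of which are joined by at most $L$ edges. Then $r_<(G,K_3)\le16Lmn$.
\end{lemma}

\begin{proof}
Call the intervals $I_1,\dots,I_m$ from left to right, and put $K=8Ln$. Suppose that some coloring on $[2Km]$ has no blue triangle and no red $G$. Divide $[2Km]$ into consecutive intervals $X_1,\dots,X_m$ of size $2K$.

A \emph{position} of $I_a$ is a translation that sends the first vertex of $I_a$ to one of the first $K$ vertices of $X_a$. There are $K$ positions, and each maps $I_a$ into $X_a$ because $|I_a|\le K$. For $a\ne b$, say that a position of $I_a$ and a position of $I_b$ \emph{clash} if together they send some edge of $G$ to a blue edge.

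Fix $a$. To count the clashing pairs that involve a position of $I_a$, first choose the blue edge. It has one end in $X_a$, so by Observation~\ref{obs:degree} there are at most $2Kn$ choices. Its other end lies in some $X_b$, and there are at most $L$ choices for the edge of $G$ between $I_a$ and $I_b$ that is sent to it. These choices determine both positions, since a translation is determined by the image of one vertex. So there are at most $2KnL=K^2/4$ such pairs.

Apply Lemma~\ref{lem:transversal} to the graph whose vertices are the positions and whose edges are the clashing pairs. It gives one position for each $I_a$, with no two clashing. Together these form an increasing map from $[n]$ to $[2Km]$. Every edge of $G$ joins two different intervals and is therefore sent to a red edge, a contradiction.
\end{proof}

Random matchings are known to spread their edges evenly over pairs of intervals. This property was used for lower bounds in \cite{CFLS,BP}, and here it gives the upper bound.

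\begin{theorem}\label{thm:random}
Let $M$ be uniformly random among the ordered matchings on $n$ vertices with $\chi_<(M)=2$. Then with high probability
$$r_<(M,K_3)\le cn^{3/2}\log n,$$
where $c$ is an absolute constant.
\end{theorem}

\begin{proof}
Put $p=n/2$. The two independent intervals of $M$ have equal size, so $M$ is a uniformly random bijection between $[p]$ and $[2p]\setminus[p]$. Cut each of these halves into $O(\sqrt n)$ intervals of size at most $\sqrt p$, and let $L=\lceil\log n\rceil$.

Take intervals $I$ and $J$ from opposite halves. Any $L$ given vertices of $I$ are all matched into $J$ with probability at most $(|J|/p)^L$. Thus
\begin{equation}\label{eq:cell}
\Pr[\text{at least $L$ edges join $I$ and $J$}]\le\binom{|I|}{L}\left(\frac{|J|}{p}\right)^{L}\le\frac{1}{L!}\left(\frac{|I||J|}{p}\right)^{L}\le\frac1{L!}.
\end{equation}
There are $O(n)$ pairs $I,J$, and $n/L!\to0$. So with high probability Lemma~\ref{lem:slide} applies with this $L$ and with $m=O(\sqrt n)$.
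\end{proof}

Since $3/2<24/13$, this proves Theorem~\ref{thm:rohatgi}(b).

Rohatgi \cite{Rohatgi} conjectured that, for each fixed $\chi$, almost every matching with interval chromatic number $\chi$ satisfies $r_<(M,K_3)=O(n^{2-\epsilon(\chi)})$ for some $\epsilon(\chi)>0$. The argument above also proves this conjecture, with any $\epsilon(\chi)<1/2$.

\begin{theorem}\label{thm:chi}
Fix $\chi\ge2$, and let $M$ be uniformly random among the ordered matchings on $n$ vertices with $\chi_<(M)=\chi$. Then with high probability $r_<(M,K_3)\le c_\chi n^{3/2}\log n$, where $c_\chi$ depends only on $\chi$.
\end{theorem}

\begin{proof}
Partition $[n]$ from left to right into independent intervals, making each as long as possible. This greedy rule minimizes the number of parts, so it produces $\chi$ intervals $P_1,\dots,P_\chi$. For $i\ne j$, let $V_{ij}$ be the set of vertices of $P_i$ matched into $P_j$, and condition on all the sets $V_{ij}$.

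Every choice of bijections $V_{ij}\to V_{ji}$ for $i<j$ gives a matching with the same greedy partition, since each $P_i$ stays independent and the first vertex of $P_{i+1}$ is still matched into $P_i$. Under the conditioning, each of these bijections is therefore uniformly random.

Refine the partition by cutting after every $\lfloor\sqrt{|V_{ij}|}\rfloor$-th vertex of each nonempty $V_{ij}$. This leaves $O(\chi^2\sqrt n)$ independent intervals, each containing at most $\sqrt{|V_{ij}|}$ vertices of each $V_{ij}$. Consider two of them, $I\subseteq P_i$ and $J\subseteq P_j$ with $i\ne j$. If $V_{ij}$ is empty, no edge joins them. Otherwise \eqref{eq:cell} applies to $I\cap V_{ij}$ and $J\cap V_{ji}$, with $p=|V_{ij}|$ and $L=\lceil\log n\rceil$. A union bound and Lemma~\ref{lem:slide} finish the proof as before.
\end{proof}

\section{Future Work}\label{sec:future}

Our arguments do not settle the question of Conlon, Fox, Lee, and Sudakov for all matchings, even when $\chi_<(M)=2$. Lemma~\ref{lem:slide} is weak for highly structured matchings. For instance, for the matching with edges $\{i,n/2+i\}$, every admissible partition has $Lm=\Omega(n)$. It would be interesting to combine that lemma with an argument like the one in Lemma~\ref{lem:inject}, which exploits structure.

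For random matchings with interval chromatic number $2$, the exponent now lies between $4/3$ and $3/2$. Lemma~\ref{lem:slide} uses the absence of blue triangles only to bound the blue degrees, so a better upper bound might come from using that hypothesis more fully.

For parenthesis matchings, Rohatgi's question of whether $r_<(M,K_3)$ can be superlinear remains open. Theorem~\ref{thm:paren} shows that any superlinear factor is $O(\log^2n)$.

\end{document}
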